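\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\eps{\varepsilon}\def\vfi{\varphi}\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}\def\cV{\mathcal{V}}\def\cR{\mathcal{R}}\def\cC{\mathcal{C}}
\def\wto{\rightharpoonup}\def\nG{\nabla_\Gamma}

\title{The dynamic boundary condition as a limit of boundary layers:
a necessary and sufficient condition and the other possible limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation in a Lipschitz domain, with conductivity and capacity that may
degenerate or blow up near the boundary. We give a necessary and sufficient condition for the
limit to obey the dynamic boundary condition, and we show that the convergence is then strong.
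We also find all possible limits for coefficients depending on the distance to the boundary,
and for bounded conductivities with a finite limiting capacity. They are boundary conditions
with memory, described by Krein strings and complete Bernstein functions.
\end{abstract}

\section{Introduction}

We are concerned with the limit as $\eps\to0$ of the equation
\begin{equation}\label{eq}
b_\eps u^\eps_t=\operatorname{div}(a_\eps\nabla u^\eps)\quad\text{in }\Omega\times(0,\infty),
\end{equation}
with no flux through $\Gamma=\partial\Omega$. The conductivity $a_\eps$ and the capacity
$b_\eps$ tend to $1$ inside $\Omega$. With $d(x)=\operatorname{dist}(x,\Gamma)$, the model case
is the concentrating capacity
\begin{equation}\label{model}
b_\eps=\phi(\eps)\chi_{\{d<\eps\}}+\chi_{\{d\ge\eps\}},\qquad
\phi(\eps)\to\infty,\quad \eps\phi(\eps)\to\kappa .
\end{equation}
For $\kappa\in(0,\infty)$ the expected limit is
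\begin{equation}\label{dbc}
u_t=\Delta u\ \text{ in }\Omega,\qquad \kappa(\gamma u)_t+\partial_\nu u=0\ \text{ on }\Gamma,
\end{equation}
where $\gamma$ is the trace and $\nu$ is the outer normal.

Giga, {\L}asica and Rybka \cite[Theorem 3.1]{GLR} proved weak convergence to \eqref{dbc} in the
flat cylinder $\mathbb T^{N-1}\times(0,1)$, for conductivities $a_\eps=a_\eps(d)$ such that
\begin{equation}\label{old}
a_\eps\ge c>0\ \text{ for }d\ge\eps,\qquad
\frac1\eps\int_0^\eps\Big(\int_s^\eps\frac{dt}{a_\eps(t)}\Big)^{1/2}ds\to0 .
\end{equation}
For the single weight $a_\eps=\min\{d/\eps,1\}$ they also treated strong solutions
\cite[Theorem 5.1]{GLR}, and they showed by an example that \eqref{old} cannot simply be
dropped. Our aim is to decide exactly when \eqref{dbc} is the limit, and to describe what
happens when it is not. We work in an arbitrary bounded Lipschitz domain.

The first result, Theorem \ref{thmA}, allows matrix conductivities and capacities with arbitrary
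dependence on $x$, without uniform bounds near $\Gamma$. It says that \eqref{dbc} is the limit if
and only if two stationary quantities vanish asymptotically. One of them measures the thermal
resistance between the layer and the bulk. The other measures conduction along the layer, and it
vanishes automatically if $a_\eps$ is bounded. The solutions, their gradients and all their time
derivatives then converge strongly at positive times, for strongly convergent $L^2$ data. In the
model case with bounded $a_\eps(d)$, the criterion reads
\begin{equation}\label{new}
\frac1\eps\int_0^\eps\min\{1,r_\eps(s)\}\,ds\to0,\qquad
r_\eps(s)=\int_s^{\delta_\eps}\frac{dt}{a_\eps(t)},
\end{equation}
where $\delta_\eps$ is the depth beyond which the coefficients are uniformly close to $1$.

The second result, Theorem \ref{thmB}, classifies the limits when $a_\eps$ and $b_\eps$ are
arbitrary functions of $d$. We transport the measures $a_\eps\,ds$ and $b_\eps\,ds$ by $r_\eps$.
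The solutions converge if and only if the resulting pair of measures converges, and the limit
boundary condition is
\[
\partial_\nu u+\psi(\partial_t,-\Delta_\Gamma)u=0 .
\]
Here $\psi$ is the characteristic function of a Krein string built from the limit pair. Every
pair occurs, and different pairs give different evolutions. The third result,
Theorem \ref{thmC}, treats bounded conductivities with arbitrary dependence on $x$. For the
capacity \eqref{model}, the limits are exactly the conditions
$\partial_\nu u+\psi(y,\partial_t)u=0$, where $\psi(y,\cdot)$ is a complete Bernstein function
and $\psi(y,\lambda)\le\kappa\lambda$.

Let us discuss earlier work. For non-degenerate conductivities, \eqref{dbc} was derived by Colli
and Rodrigues \cite{CR}; see also \cite{SV,JR}. The sequel \cite{GLR2} to \cite{GLR} develops
Mosco convergence of gradient flows on varying spaces. It obtains strong convergence to dynamic
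boundary conditions in smooth domains, also for nonlinear flows, which we do not consider.
Stationary thin layer problems have a long history, surveyed in \cite{CNT}. In particular, the
general Robin limits of Buttazzo, Dal Maso and Mosco \cite{BDM} are a stationary precursor of
Theorem \ref{thmC}. Geng \cite{Ge} lists effective conditions for anisotropic coatings with
constant coefficients, and Li and Sun \cite{LS} show that total resistance governs the limit of a
one-dimensional barrier. That memory can arise in a singular limit is known from Tartar
\cite{Ta}.

Our tools are the convergence theory of Kuwae and Shioya \cite{KS} and Krein's theory of strings
\cite{KW}. Resistance as a coordinate is classical in the latter theory, and so is continuous
dependence on the string \cite{Ka}. Kwa\'snicki and Mucha \cite{KM} used strings to describe
Dirichlet-to-Neumann maps of a fixed layered half-space. Two further difficulties appear here.
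The layer over a Lipschitz boundary is not asymptotically an orthogonal product, and the
tangential conductance has to be recovered from a discrete spectrum. We obtain no rates of
convergence. For conductivities that are neither bounded nor functions of $d$, we prove the
criterion but not a classification.

Section 2 collects the tools. Sections 3, 4 and 5 contain the three theorems, in the above order.
In Section 6 we return to the capacity \eqref{model}, for all $\kappa\in[0,\infty]$.

\section{Preliminaries: varying spaces, collars and strings}

\subsection{The approximate problem}

Throughout, $N\ge2$ and $\Omega$ is a bounded Lipschitz domain in $\bR^N$ or the flat cylinder.
The parameter $\eps$ runs through a sequence tending to $0$. We write $\sigma$ for the surface
measure on $\Gamma$, and we set $S_\delta=\{x\in\Omega:d(x)<\delta\}$,
$\Omega_\delta=\Omega\setminus S_\delta$. Our standing assumption is the following.
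\begin{itemize}
\item[(H)] The symmetric positive definite matrices $a_\eps(x)$ and the functions $b_\eps(x)>0$
are integrable over $\Omega$, and locally bounded in $\Omega$ together with their inverses.
Moreover, $a_\eps\to I$ and $b_\eps\to1$ locally uniformly in $\Omega$.
\end{itemize}
On $H_\eps=L^2(\Omega,b_\eps dx)$, with norm $\|\cdot\|_\eps$, we consider the form
\[
Q_\eps(v)=\int_\Omega a_\eps\nabla v\cdot\nabla v\,dx\quad\text{for }v\in H^1_{loc}(\Omega),
\qquad Q_\eps(v)=\infty\quad\text{otherwise}.
\]
It is closed and densely defined. Let $V_\eps$ be its domain and $A_\eps$ its operator. The weak
solution of \eqref{eq}, as defined in \cite{GLR}, is $u^\eps(t)=e^{-tA_\eps}u^\eps_0$.

If $\|f_\eps\|_\eps^2+Q_\eps(f_\eps)$ is bounded, then by (H) a subsequence converges in
$L^2_{loc}$ and weakly in $H^1_{loc}$ to some $u\in H^1(\Omega)$, and
\begin{equation}\label{bulk}
\int_{\Omega_\delta}|\nabla u|^2\le\liminf_{\eps\to0}
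\int_{\Omega_\delta}a_\eps\nabla f_\eps\cdot\nabla f_\eps\qquad\text{for all }\delta>0 .
\end{equation}

For $u_0^\eps=u_0\in C_c(\Omega)$, the spectral theorem bounds
$\|u^\eps\|^2_\eps+tQ_\eps(u^\eps)+t^2\|u^\eps_t\|_\eps^2$. Hence $u^\eps$ is precompact in
$C((0,\infty);L^2_{loc}(\Omega))$. It converges there if and only if the Laplace transforms
$\hat u^\eps(\lambda)=(\lambda+A_\eps)^{-1}u_0$ converge in $L^2_{loc}$ for all $\lambda>0$.
If this happens for every $u_0\in C_c(\Omega)$, we say that the solutions \emph{converge in the
bulk}. The limit has \emph{boundary form} $P^\lambda$ if $\hat u(\lambda)$ always minimizes
\[
\int_\Omega(|\nabla v|^2+\lambda v^2-2u_0v)\,dx+P^\lambda(\gamma v),\qquad v\in H^1(\Omega).
\]
Here $P^\lambda\colon L^2(\Gamma)\to[0,\infty]$ is a lower semicontinuous quadratic form. A closed
form is determined by its operator, so the limit determines $P^\lambda$ on $H^{1/2}(\Gamma)$.
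Problem \eqref{dbc} corresponds to $P^\lambda(g)=\lambda\int_\Gamma\kappa g^2d\sigma$.

\subsection{Convergence in varying spaces}

Let $H_0$ be a separable Hilbert space and $\cD$ a vector space. Suppose that
$J_\eps\colon\cD\to H_\eps$ and $J_0\colon\cD\to H_0$ are linear, $J_0\cD$ is dense, and
$\|J_\eps\vfi\|_\eps\to\|J_0\vfi\|_0$ for all $\vfi\in\cD$. We write $f_\eps\wto f$ if
$\|f_\eps\|_\eps$ is bounded and $(f_\eps,J_\eps\vfi)_\eps\to(f,J_0\vfi)_0$ for all $\vfi$. We
write $f_\eps\to f$ if also $\|f_\eps\|_\eps\to\|f\|_0$. Equivalently,
$\|f_\eps-J_\eps\vfi\|_\eps\to\|f-J_0\vfi\|_0$ for all $\vfi$.

The usual rules apply \cite{KS}. Bounded sequences have weakly convergent subsequences, the norm
is weakly lower semicontinuous, weak and strong sequences may be paired, and every $f\in H_0$ is
a strong limit. Let $Q_0$ be a closed, densely defined, non-negative form on $H_0$, with operator
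$A_0$. The next lemma is essentially \cite[Theorem 2.4]{KS}. We include its short proof.

\begin{lemma}\label{lemKS}
The following statements are equivalent.
\begin{itemize}
\item[(a)] {\rm(M1)} Along any subsequence, $f_\eps\wto f$ implies
$Q_0(f)\le\liminf Q_\eps(f_\eps)$, and {\rm(M2)} for every $f$ there are $f_\eps\to f$ with
$\limsup Q_\eps(f_\eps)\le Q_0(f)$.
\item[(b)] $((\lambda+A_\eps)^{-1}J_\eps\vfi,J_\eps\vfi)_\eps\to
((\lambda+A_0)^{-1}J_0\vfi,J_0\vfi)_0$ for all $\lambda>0$, $\vfi\in\cD$.
\item[(c)] $g(A_\eps)f_\eps\to g(A_0)f$ whenever $f_\eps\to f$ and $g\in C_0([0,\infty))$.
\end{itemize}
They imply the following, where $\mathbf u(t)=e^{-tA_0}f$.
\begin{itemize}
\item[(d)] If $u_0^\eps\to f$ and $t_\eps\to t\ge0$, then $u^\eps(t_\eps)\to\mathbf u(t)$. If
$t>0$, then also $\partial_t^ku^\eps(t_\eps)\to\partial_t^k\mathbf u(t)$ and
$Q_\eps(\partial_t^ku^\eps(t_\eps))\to Q_0(\partial_t^k\mathbf u(t))$ for all $k\ge0$. If only
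$u^\eps_0\wto f$, then $u^\eps(t)\wto\mathbf u(t)$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $((\lambda+A)^{-1}f,f)=\max_v\{2(f,v)-\lambda\|v\|^2-Q(v)\}$. Thus (M1) gives the upper
bound in (b), and (M2) gives the lower bound.

Assume (b). Consider those $g\in C_0([0,\infty))$ for which
$(g(A_\eps)f_\eps,h_\eps)_\eps\to(g(A_0)f,h)_0$ whenever $f_\eps\to f$ and $h_\eps\to h$. They
form a closed subspace. By polarization and density it contains the functions
$(\lambda+\cdot)^{-1}$, whose span is dense. Using $g$ and $g^2$, we obtain (c).

Assume (c). For $z\in D(A_0)$ take $h_\eps\to(1+A_0)z$ and put $z_\eps=(1+A_\eps)^{-1}h_\eps$.
Then $z_\eps\to z$, $A_\eps z_\eps\to A_0z$ and $Q_\eps(z_\eps)\to Q_0(z)$. Since $D(A_0)$ is a
form core, a diagonal argument gives (M2). For (M1), we pass to the limit in
$Q_\eps(f_\eps)\ge2(f_\eps,A_\eps z_\eps)_\eps-Q_\eps(z_\eps)$ and take the supremum over $z$.

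For $t>0$, (d) follows from (c), because $\xi^{k/2}e^{-t_\eps\xi}\to\xi^{k/2}e^{-t\xi}$ uniformly
in $\xi\ge0$. For $t=0$ we use
$\|u_0^\eps-u^\eps(t_\eps)\|_\eps\le\|u_0^\eps-u^\eps(\tau)\|_\eps$, valid for $t_\eps\le\tau$,
and let $\eps\to0$ and then $\tau\to0$. The last assertion follows by self-adjointness.
\end{proof}

\subsection{A collar adapted to the distance}

Transversal vector fields are a standard substitute for the normal on Lipschitz boundaries, see
\cite{HMT}. We need the following precise form of this idea.

\begin{lemma}\label{collar}
There are $\delta_0>0$, a bounded tangent field $\omega$ on $\Gamma$, and a bi-Lipschitz map
$\Phi$ of $\Gamma\times[0,\delta_0)$ onto $\Gamma\cup S_{\delta_0}$, such that $\Phi(y,0)=y$ and
$d(\Phi(y,s))=s$. Moreover, there are measurable $\theta_\delta\colon\Gamma\to[1,C]$, tending to
$1$ a.e.\ as $\delta\to0$, with the following property. If $\rho$ is the Jacobian of $\Phi$,
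$f\in H^1_{loc}(\Omega)$ and $F=f\circ\Phi$, then a.e.\ in $\Gamma\times(0,\delta)$
\[
\theta_\delta^{-1}\le\rho\le\theta_\delta,\qquad
\theta_\delta^{-1}|DF|^2\le\rho\,|\nabla f|^2\circ\Phi\le\theta_\delta|DF|^2,
\]
where $|DF|^2:=|\nG F|^2+(\partial_sF-\omega\cdot\nG F)^2$.
\end{lemma}

\begin{proof}
Extend $d$ as the signed distance, positive in $\Omega$. Suppose that $\Omega$ is locally an
epigraph in a direction $e$, and let $p\in\Gamma$ be a point nearest to $x$. The ball
$B(x,|x-p|)$ misses the cone at $p$, with axis $\pm e$, lying on the other side of $\Gamma$. Hence
$e\cdot\nabla d(x)\ge c>0$ wherever $d$ is differentiable. A partition of unity yields a smooth,
compactly supported field $X$ with $X\cdot\nabla d\ge c$ a.e.\ near $\Gamma$.

Let $T_t$ be the flow of $X$. Mollifying $d$, we see that $t\mapsto d(T_tx)$ grows at rate at
least $c$ near $\Gamma$. So for small $|d(x)|$ and $|s|$ there is a unique small time $\tau(x,s)$
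with $d(T_\tau x)=s$, and $\tau$ is Lipschitz. We put $\Phi(y,s)=T_{\tau(y,s)}y$. Its inverse is
the Lipschitz map $x\mapsto(T_{\tau(x,0)}x,d(x))$.

For a.e.\ $(y,s)$ we may differentiate the identity $d\circ\Phi=s$. For $z$ tangent at $y$ and
$h\in\bR$, this gives
\[
D\Phi(y,s)(z,h)=DT_\tau z+\frac{h-\nabla d\cdot DT_\tau z}{\nabla d\cdot X}\,X,
\]
with $\nabla d$ and $X$ evaluated at $x=\Phi(y,s)$. Let $\Gamma$ have a tangent plane at $y$, and
put $n=-\nu(y)$. The sets $(\Omega-y)/s$ converge to a half-space, while $|x-y|\le Cs$ and
$d(x)=s$. Hence $\nabla d(x)=(x-p)/s\to n$ as $s\to0$.

Therefore, for a.e.\ $y$, the differential $D\Phi(y,s)$ has the essential limit
$(z,h)\mapsto z+h(n+\omega)$ as $s\to0$, where $\omega=X/(X\cdot n)-n$ is tangent. This linear map
has Jacobian $1$, and it transforms $|\nabla f|^2$ into $|DF|^2$. We take for $\theta_\delta(y)$
the essential supremum over $s<\delta$ of the best constant in the asserted inequalities.
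\end{proof}

\subsection{Strings and the spectrum of the boundary}

A \emph{complete Bernstein function} is a function on $(0,\infty)$ of the form
\begin{equation}\label{cbf}
z\mapsto c_0+c_1z+\int_{(0,\infty)}\frac{z}{z+\xi}\,\pi(d\xi),\qquad
c_0,c_1\ge0,\quad \pi\ge0,\quad\int\frac{\pi(d\xi)}{1+\xi}<\infty .
\end{equation}
Equivalently, it is non-negative and has a holomorphic extension to
$\mathbb C\setminus(-\infty,0]$ with non-negative imaginary part in the upper half-plane. This
class is closed under finite pointwise limits \cite[Chapters 6, 7]{SSV}.

A \emph{string} is a non-decreasing, right-continuous $m\colon[0,\infty)\to[0,\infty]$. Its length
is $L_m=\inf\{r:m(r)=\infty\}\in[0,\infty]$, and $dm$ is its Stieltjes measure on $[0,L_m)$, with
the atom $m(0)$ at $0$. We set
\begin{equation}\label{Psi}
\Psi[m]=\inf\Big\{\int_0^\infty v'^2\,dr+\int v^2\,dm:\ v(0)=1\Big\},
\end{equation}
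where $v$ is Lipschitz with compact support in $[0,L_m)$. In particular, $\Psi[m]=\infty$ exactly
when $L_m=0$. We use Krein's theorem in the following form, see \cite{KW} or
\cite[Theorem 3.1 and Appendix A]{KM}: \emph{if $L_m>0$, then $z\mapsto\Psi[zm]$ is a complete
Bernstein function, and this function determines $m$.}

Let $-\Delta_\Gamma$ be the operator of the form $\int_\Gamma|\nG g|^2d\sigma$ on $H^1(\Gamma)$.
Let $(e_k)$ be an orthonormal basis of its eigenfunctions, with eigenvalues $\mu_k$. Its kernel
consists of the locally constant functions.

\begin{lemma}\label{spec}
If $m$, $\tilde m$ are strings and $\Psi[\mu_km]=\Psi[\mu_k\tilde m]$ for all $\mu_k>0$, then
$m=\tilde m$.
\end{lemma}

\begin{proof}
{\it Step (a).} Let $z_1<z_2<\dots$ be the \emph{distinct} positive values of $\sqrt{\mu_k}$. We
claim that $\sum1/z_j=\infty$. Weyl's law does not give this, because of multiplicities. We use
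finite propagation speed instead, in the spirit of \cite{CGT}.

Put $\Lambda=(-\Delta_\Gamma)^{1/2}$ and $w(t)=\Lambda^{-1}\sin(t\Lambda)g$. If $\chi\ge0$ is
smooth, bounded and non-decreasing, then
\[
t\mapsto\int_\Gamma\chi(|y-y_0|-t)\,(w_t^2+|\nG w|^2)\,d\sigma
\]
is non-increasing. For finite sums of eigenfunctions this follows by differentiation, since
$|\nG|y-y_0||\le1$. It extends to $g\in L^2(\Gamma)$ by density. Thus the contraction
$W_t=(t\Lambda)^{-1}\sin(t\Lambda)$ maps functions supported in $\bar B(y_0,R)$ to functions
supported in $\bar B(y_0,R+t)$.

Suppose that $\sum1/z_j<\infty$. Take $y_0$ in a component $\Gamma_0$ of $\Gamma$, and $\tau>0$
with $\Gamma_0\not\subset\bar B(y_0,2\tau)$. Let $g$ be the indicator of
$\Gamma_0\cap B(y_0,\tau)$, and choose $J$ with $\sum_{j>J}\pi/z_j<\tau$. The functions
$\prod_{j=J+1}^nW_{\pi/z_j}g$ converge in $L^2$ to some $h$ supported in $\bar B(y_0,2\tau)$. This
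$h$ has no components with $\sqrt{\mu_k}>z_J$, and it has the same projection on the kernel as
$g$. That projection therefore equals $\prod_{j\le J}(1+z_j^{-2}\Delta_\Gamma)h$. As
$\Delta_\Gamma$ is local, it vanishes outside $\bar B(y_0,2\tau)$. But it is a positive constant
on $\Gamma_0$, a contradiction.

{\it Step (b).} If one of the lengths is zero, so is the other, and $m=\tilde m\equiv\infty$.
Otherwise \eqref{cbf} shows that $G(z)=\Psi[z^2m]/z$ extends holomorphically to
$\{\operatorname{Re}z>0\}$ with $\operatorname{Re}G\ge0$, and likewise $\tilde G$. The bounded
holomorphic function $(1+G)^{-1}-(1+\tilde G)^{-1}$ vanishes at all $z_j$. By Step (a) these zeros
violate the Blaschke condition. Hence $G=\tilde G$, and Krein's theorem gives $m=\tilde m$.
\end{proof}

\section{Derivation of the dynamic boundary condition}\label{secA}

\subsection{The problem statement}

Besides (H), we assume here only that the capacity converges:
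\begin{equation}\label{mass}
b_\eps\,dx\wto dx+\kappa\,d\sigma\quad\text{weakly}^*\text{ on }\overline\Omega,\qquad
0\le\kappa\in L^\infty(\Gamma).
\end{equation}
We take $H_0=L^2(\Omega)\times L^2(\Gamma,\kappa\,d\sigma)$, $\cD=C^\infty(\overline\Omega)$,
$J_\eps\vfi=\vfi$ and $J_0\vfi=(\vfi,\gamma\vfi)$. We put $Q_0(u,w)=\int_\Omega|\nabla u|^2$ if
$u\in H^1(\Omega)$ and $w=\gamma u$ in $L^2(\kappa\,d\sigma)$, and $Q_0=\infty$ otherwise. The
weak solution of \eqref{dbc} with datum $f\in H_0$ is $\mathbf u(t)=(u(t),w(t))=e^{-tA_0}f$.

Let $\xi=(\xi_1,\dots,\xi_K)$ be the coordinate functions of $\bR^N$. For the cylinder, let $\xi$
be a smooth embedding of $\mathbb T^{N-1}\times\bR$ in some $\bR^K$. With
$V_{\eps,\delta}=\{v\in V_\eps:v=0\text{ in }\Omega_\delta\}$, we define
\begin{align*}
\cR_\eps(\delta)&=\sup\Big\{\Big(\int_\Omega b_\eps|v|\Big)^2:\
v\in V_{\eps,\delta},\ \|v\|^2_\eps+Q_\eps(v)\le1\Big\},\\
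\cC_\eps(\delta)&=\sum_{i=1}^K\min_{v\in V_{\eps,\delta}}
\int_{S_\delta}\big(a_\eps\nabla(\xi_i+v)\cdot\nabla(\xi_i+v)+b_\eps v^2\big).
\end{align*}
Note that $\cR_\eps(\delta)=\int b_\eps h$, where $h\in V_{\eps,\delta}$ is the weak solution of
$b_\eps h-\operatorname{div}(a_\eps\nabla h)=b_\eps$ in $S_\delta$. The choice $v=0$ shows that
$\cC_\eps(\delta)\le C|S_\delta|$ if the $a_\eps$ are uniformly bounded.

\begin{theorem}\label{thmA}
Assume {\rm(H)} and \eqref{mass}. The following statements are equivalent.
\begin{itemize}
\item[(i)] For all $\vfi\in C^\infty(\overline\Omega)$, $T>0$ and
$\zeta\in C(\overline\Omega\times[0,T])$, the solutions with data $\vfi$ and $(\vfi,\gamma\vfi)$
satisfy
\[
\int_0^T\!\!\int_\Omega b_\eps u^\eps\zeta\to
\int_0^T\!\!\int_\Omega u\zeta+\int_0^T\!\!\int_\Gamma\kappa w\zeta .
\]
\item[(ii)] All the conclusions of Lemma \ref{lemKS}(d) hold. Moreover, if $u_0^\eps\to f$,
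$t_\eps\to t>0$ and $k\ge0$, then
$a_\eps^{1/2}\nabla\partial_t^ku^\eps(t_\eps)\to\nabla\partial_t^ku(t)$ in $L^2(\Omega)$.
\item[(iii)] $\displaystyle\lim_{\delta\to0}\limsup_{\eps\to0}
\big(\cR_\eps(\delta)+\cC_\eps(\delta)\big)=0$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thmA}}

Statement (ii) implies (i) by dominated convergence. Taking $\zeta=e^{-\lambda t}\vfi$ and letting
$T\to\infty$, we see that (i) implies Lemma \ref{lemKS}(b), and hence (M1) and (M2). These
conditions in turn imply (ii). Indeed, the gradients in (ii) converge weakly in $L^2(\Omega)$, and
their norms converge by (d). So it remains to show that (iii) is equivalent to (M1) and (M2).

We use a Lipschitz cut-off $\eta\colon\overline\Omega\to[0,1]$, equal to $1$ on $S_{\delta/2}$ and
to $0$ on $\Omega_\delta$, with $|\nabla\eta|\le2/\delta$.

{\it Step (a): (iii) implies (M2).} Choose $\delta(\eps)\to0$ so slowly that
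$\cC_\eps(\delta(\eps))\to0$ and $\sup_{\Omega_{\delta(\eps)}}|a_\eps-I|\to0$. Let
$v_\eps=(v_\eps^1,\dots,v_\eps^K)$ be the minimizers in $\cC_\eps(\delta(\eps))$. Write
$\vfi\in\cD$ as $F\circ\xi$ with $F\in C_c^\infty(\bR^K)$, and put $\vfi_\eps=F(\xi+v_\eps)$. Then
$\vfi_\eps=\vfi$ on $\Omega_{\delta(\eps)}$, and by the chain rule
\[
\|\vfi_\eps-\vfi\|_\eps^2+\int_{S_{\delta(\eps)}}a_\eps\nabla\vfi_\eps\cdot\nabla\vfi_\eps
\le\|\nabla F\|_\infty^2\,\cC_\eps(\delta(\eps))\to0 .
\]
Thus $\vfi_\eps\to J_0\vfi$ and $Q_\eps(\vfi_\eps)\to Q_0(J_0\vfi)$. Since smooth functions are
dense in $H^1(\Omega)$, (M2) follows by a diagonal argument.

{\it Step (b): (iii) implies (M1).} Let $f_\eps\wto(u,w)$ with $Q_\eps(f_\eps)$ bounded. In view
of \eqref{bulk}, we only have to show that $w=\gamma u$. For $\delta<1$ choose $\vfi\in\cD$ with
$\|u-\vfi\|_{H^1}\le\delta$, and put $g_\eps=\eta(f_\eps-\vfi_\eps)\in V_{\eps,\delta}$. On the
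support of $\nabla\eta$ we have $a_\eps\to I$ uniformly and $f_\eps-\vfi_\eps\to u-\vfi$ in
$L^2$. Hence
\[
\limsup_{\eps\to0}\big(\|g_\eps\|^2_\eps+Q_\eps(g_\eps)\big)
\le C+8\delta^{-2}\|u-\vfi\|_{L^2}^2\le C+8,
\]
with $C$ independent of $\delta$. For $\zeta\in\cD$, the definition of $\cR_\eps$ now gives
\[
\Big|\int_\Omega\eta\zeta(u-\vfi)+\int_\Gamma\kappa\zeta(w-\gamma\vfi)\Big|
=\lim_{\eps\to0}|(g_\eps,\zeta)_\eps|
\le C'\|\zeta\|_\infty\limsup_{\eps\to0}\cR_\eps(\delta)^{1/2}.
\]
Letting $\delta\to0$, we obtain $\int_\Gamma\kappa\zeta(w-\gamma u)=0$.

{\it Step (c): (M1) implies the condition on $\cR_\eps$.} If that condition fails, there are
$\eps_n\to0$, $\delta_n\to0$ and $0\le v_n\in V_{\eps_n,\delta_n}$ with
$\|v_n\|_{\eps_n}^2+Q_{\eps_n}(v_n)\le1$ and $\int b_{\eps_n}v_n\ge c>0$. A subsequence converges
weakly to a pair $(0,w)$ with $\int_\Gamma\kappa w\ge c$. Then $Q_0(0,w)=\infty$, contrary to
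(M1).

{\it Step (d): (M2) implies the condition on $\cC_\eps$.} Let $X_\eps$ be a recovery sequence for
$J_0\xi_i$. Then $\|X_\eps-\xi_i\|_\eps\to0$, and by \eqref{bulk}
\[
\limsup_{\eps\to0}\int_{S_\delta}a_\eps\nabla X_\eps\cdot\nabla X_\eps
\le\int_{S_\delta}|\nabla\xi_i|^2 .
\]
For $v=\eta(X_\eps-\xi_i)\in V_{\eps,\delta}$ we have
\[
\nabla(\xi_i+v)=\eta\nabla X_\eps+(1-\eta)\nabla\xi_i+(X_\eps-\xi_i)\nabla\eta .
\]
The last two terms are supported in $\Omega_{\delta/2}$, where $a_\eps\to I$ uniformly, and the
last one tends to $0$ in $L^2$. Hence $\limsup_\eps\cC_\eps(\delta)\le C|S_\delta|$. \qed

\section{Coefficients depending on the distance}\label{secB}

\subsection{The problem statement}

In this section $a_\eps=a_\eps(d(x))I$ and $b_\eps=b_\eps(d(x))$ satisfy (H). We do not assume
\eqref{mass}. We fix $\delta_\eps\to0$ such that
$\sup_{\Omega_{\delta_\eps}}(|a_\eps-1|+|b_\eps-1|)\to0$. For $s\in(0,\delta_\eps)$ we define
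$r_\eps(s)$ by \eqref{new}, and for $r\ge0$ we set
\[
\alpha_\eps(r)=\int_{\{r_\eps\le r\}}a_\eps(s)\,ds,\qquad
\beta_\eps(r)=\int_{\{r_\eps\le r\}}b_\eps(s)\,ds .
\]
Thus $\alpha_\eps(r)$ and $\beta_\eps(r)$ are the tangential conductance and the capacity of the
part of the layer lying within resistance $r$ of the bulk.

A \emph{layer} is a pair of strings $(\alpha,\beta)$ with $\ell:=L_\alpha\le L:=L_\beta$. We write
$(\alpha_\eps,\beta_\eps)\to(\alpha,\beta)$ if $\beta_\eps\to\beta$ a.e.\ in $(0,\infty)$ and
$\alpha_\eps\to\alpha$ a.e.\ in $(0,L)$. The limit is unique, and by Helly's theorem a subsequence
always converges. Convergence implies that $d\beta_\eps\to d\beta$ vaguely on $[0,L)$ and
$d\alpha_\eps\to d\alpha$ vaguely on $[0,\ell)$. For $\lambda>0$ and $\mu\ge0$ we put
\[
\psi(\lambda,\mu)=\Psi[\lambda\beta+\mu\alpha],\qquad\text{with the convention }0\cdot\infty=0 .
\]

We now define the limit flow. Put $L_k=L$ if $\mu_k=0$, and $L_k=\ell$ otherwise. Let $\cV$ consist
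of the pairs $(u,U)$, with $u\in H^1(\Omega)$ and $U=\sum_kU_k(r)e_k$, such that
\[
U_k\in H^1_{loc}([0,\infty)),\qquad U(0)=\gamma u,\qquad U_k=0\ \text{ on }[L_k,\infty),
\]
and such that the following two quantities are finite:
\begin{gather*}
\|(u,U)\|_0^2=\int_\Omega u^2+\sum_k\int U_k^2\,d\beta,\\
Q(u,U)=\int_\Omega|\nabla u|^2+\sum_k\Big(\int_0^\infty U_k'^2\,dr+\mu_k\int U_k^2\,d\alpha\Big).
\end{gather*}
Their sum makes $\cV$ a Hilbert space. Let $J_0$ be the natural map of $\cV$ into
$L^2(\Omega)\times L^2(d\sigma\,d\beta)$, and let $H_0$ be the closure of its range. The form
$Q_0(f)=\min\{Q(\vfi):J_0\vfi=f\}$ is closed, because $\cV/\ker J_0$ is complete.

Formally, $Q_0$ couples the heat equation in $\Omega$ with
$U_t\,d\beta=U_{rr}+\Delta_\Gamma U\,d\alpha$. Beyond $\ell$ the temperature is locally constant
on $\Gamma$, and at $L$ it vanishes.

Let $\cD\subset\cV$ consist of the pairs with finitely many non-zero $U_k$, each of them Lipschitz
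with compact support in $[0,L_k)$. For $\vfi=(u,U)\in\cD$, let $J_\eps\vfi$ be equal to $u$ on
$\Omega_{\delta_\eps}$, and to $U(r_\eps(s))(y)$ at the point $\Phi(y,s)$ for $s<\delta_\eps$.

\begin{theorem}\label{thmB}
\begin{itemize}
\item[(a)] If $(\alpha_\eps,\beta_\eps)\to(\alpha,\beta)$, then all the statements of
Lemma \ref{lemKS} hold for this $Q_0$. In particular, the solutions converge in the bulk, and
\begin{equation}\label{P}
P^\lambda(g)=\sum_k\psi(\lambda,\mu_k)\,(g,e_k)^2_{L^2(\Gamma)} .
\end{equation}
\item[(b)] Different layers give different bulk limits. If the solutions converge in the bulk,
then $(\alpha_\eps,\beta_\eps)$ converges.
\item[(c)] Every layer is the limit of $(\alpha_\eps,\beta_\eps)$ for suitable coefficients.
\end{itemize}
\end{theorem}

\subsection{The limit of the energies}

\begin{lemma}\label{dense}
The space $\cD$ is dense in $\cV$. Moreover, $\psi(\lambda,\mu_k)$ is the infimum of
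$\int v'^2dr+\lambda\int v^2d\beta+\mu_k\int v^2d\alpha$ over all $v\in H^1_{loc}([0,\infty))$
that vanish on $[L_k,\infty)$ and satisfy $v(0)=1$.
\end{lemma}

\begin{proof}
Eigenfunction expansions converge in $H^{1/2}(\Gamma)$, since this space interpolates between
$L^2(\Gamma)$ and $H^1(\Gamma)$. So we may truncate the series for $U$ and correct $u$ by an
extension operator. It remains to approximate a single $v$ of finite energy, keeping $v(0)$ fixed.

If $L_k=0$, then $v=0$. If $0<L_k<\infty$, we multiply $v$ by a cut-off $\chi$ falling linearly
from $1$ to $0$ on $[L_k-2h,L_k-h]$. Since $v(L_k)=0$, we have
$\int v^2\chi'^2\le2\int_{L_k-2h}^{L_k}v'^2\to0$ as $h\to0$. If $L_k=\infty$, we cut off on
$[R,2R]$ and use $v(r)=o(\sqrt r)$. The other terms converge by dominated convergence. Finally, we
pass to piecewise affine interpolants.
\end{proof}

From now on we assume that $(\alpha_\eps,\beta_\eps)\to(\alpha,\beta)$. We put
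$R_\eps=r_\eps(0+)\in(0,\infty]$. Let $s_\eps\colon[0,R_\eps)\to(0,\delta_\eps]$ be the inverse of
$r_\eps$. Set $\tilde a_\eps=a_\eps\circ s_\eps$ on $[0,R_\eps)$ and $\tilde a_\eps=0$ beyond.
Since $s_\eps'=-\tilde a_\eps$, we have
\begin{equation}\label{small}
d\alpha_\eps=\tilde a_\eps^2\,dr,\qquad\int_0^\infty\tilde a_\eps\,dr=\delta_\eps\to0 .
\end{equation}
To a function $f$ we associate $U(r)(y)=f(\Phi(y,s_\eps(r)))$. Lemma \ref{collar}, with
$\theta_\eps:=\theta_{\delta_\eps}$, gives
\begin{gather}
\int_{S_{\delta_\eps}}b_\eps f^2=\iint\rho\,U^2\,d\sigma\,d\beta_\eps,\qquad
|\rho-1|\le\theta_\eps-1,\label{cov1}\\
\int_\Gamma\theta_\eps^{-1}G_\eps[U]\,d\sigma\le\int_{S_{\delta_\eps}}a_\eps|\nabla f|^2
\le\int_\Gamma\theta_\eps G_\eps[U]\,d\sigma,\label{cov2}
\end{gather}
where
\[
G_\eps[U]=\int_0^{R_\eps}\Big(\big(U'+\tilde a_\eps\,\omega\cdot\nG U\big)^2
+\tilde a_\eps^2|\nG U|^2\Big)dr .
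\]
For $(u,U)\in\cD$, the function $|U|$ is bounded by a fixed element of $L^2(\Gamma)$, and it is
supported where $\beta_\eps$ stays bounded. Thus \eqref{cov1} and dominated convergence yield
$\|J_\eps\vfi\|_\eps\to\|J_0\vfi\|_0$, as Lemma \ref{lemKS} requires.

The term containing $\omega$ is not small in norm. The next two lemmas show that it nevertheless
disappears in the limit.

\begin{lemma}\label{liminf}
Condition {\rm(M1)} holds.
\end{lemma}

\begin{proof}
Let $f_\eps\wto f$. Passing to subsequences, we may assume that $Q_\eps(f_\eps)$ has a finite
limit, and that $f_\eps$ converges to $u\in H^1(\Omega)$ as in \eqref{bulk}. Let $U_\eps$ be
associated to $f_\eps$.

{\it Step (a): compactness.} Put $F_\eps=f_\eps\circ\Phi$ and $F=u\circ\Phi$. For fixed
$s\in(\delta_\eps,\delta_0)$, both $F_\eps(\cdot,s)-U_\eps(0)$ and $F(\cdot,s)-\gamma u$ are
bounded by $C\sqrt s$ in $L^2(\Gamma)$. By compactness of the trace,
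$F_\eps(\cdot,s)\to F(\cdot,s)$ in $L^2(\Gamma)$. Hence $U_\eps(0)\to\gamma u$.

By \eqref{cov2}, $\tilde a_\eps\nG U_\eps$ and $U_\eps'$ are bounded in
$L^2((0,R_\eps)\times\Gamma)$. If $R_\eps<\infty$, we continue $U_\eps$ as a constant in $r$.
Along a subsequence, $U_\eps'\wto U'$ in $L^2((0,\infty)\times\Gamma)$, where $U(0)=\gamma u$. The
coefficients $U_{\eps,k}=(U_\eps,e_k)$ converge to $U_k$ locally uniformly.

{\it Step (b): the normal derivative.} Let $\zeta(r)$ be bounded with bounded support. Let $W$ lie
in the domain of $\nG^*$, which is dense because $\nG$ is closed. By \eqref{small},
\[
\Big|\iint\zeta\tilde a_\eps\nG U_\eps\cdot W\,d\sigma\,dr\Big|
\le\delta_\eps\|\zeta\|_\infty\|\nG^*W\|\sup_{\operatorname{supp}\zeta}\|U_\eps(r)\|\to0 .
\]
So $\tilde a_\eps\nG U_\eps\wto0$ in $L^2$. Consequently
$\theta_\eps^{-1/2}(U_\eps'+\tilde a_\eps\omega\cdot\nG U_\eps)\wto U'$. The lower limit of the
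first term of the lower bound in \eqref{cov2} is thus at least $\sum_k\int U_k'^2dr$.

{\it Step (c): the tangential gradient.} Let $\chi\in C_c([0,\ell))$ with $0\le\chi\le1$, and put
$Z=\chi\sum_{k\le n}U_ke_k$. We integrate the inequality
\[
\theta_\eps^{-1}|\nG U_\eps|^2\ge2\nG U_\eps\cdot\nG Z-\theta_\eps|\nG Z|^2
\]
against $d\sigma\,d\alpha_\eps$. The right-hand side tends to
$\sum_{k\le n}\mu_k\int(2\chi-\chi^2)U_k^2\,d\alpha$. Let $\chi\uparrow1$ and $n\to\infty$. The
lower limit of the second term in \eqref{cov2} is then seen to be at least
$\sum_k\mu_k\int U_k^2\,d\alpha$.

{\it Step (d): the constraints.} By \eqref{cov1}, $\sum_k\int U_{\eps,k}^2\,d\beta_\eps\le C$, so
$\sum_k\int U_k^2\,d\beta\le C$. If $L<\infty$, the $d\beta_\eps$-measure of every neighborhood of
$L$ tends to infinity. Locally uniform convergence then forces $U_k(L)=0$ for all $k$. If
$\ell<L$, the bound $\mu_k\int U_{\eps,k}^2\,d\alpha_\eps\le C$ gives in the same way
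$U_k(\ell)=0$ for $\mu_k>0$.

Put $\bar U_k=U_k\chi_{[0,L_k)}$. Then $(u,\bar U)\in\cV$. By \eqref{bulk} and Steps (b), (c), we
have $Q(u,\bar U)\le\lim Q_\eps(f_\eps)$. Finally, for $\vfi=(v,Y)\in\cD$, \eqref{cov1} and the
Cauchy--Schwarz inequality give
\[
(f_\eps,J_\eps\vfi)_\eps=\int_\Omega uv+\sum_k\int U_{\eps,k}Y_k\,d\beta_\eps+o(1)
\to(J_0(u,\bar U),J_0\vfi)_0 ,
\]
because $Y_k$ is supported in $[0,L_k)$. Hence $f=J_0(u,\bar U)$.
\end{proof}

\begin{lemma}\label{limsup}
Condition {\rm(M2)} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{dense} and a diagonal argument, it is enough to treat $\vfi=(u,U)\in\cD$. For the
finitely many $k$ with $\mu_k>0$ and $U_k\neq0$, choose $g_{k,\eps}\in H^1(\Gamma)$ such that
\[
g_{k,\eps}\to\omega\cdot\nG e_k\ \text{ in }L^2(\Gamma),\qquad
\delta_\eps\|g_{k,\eps}\|_{H^1(\Gamma)}\to0 .
\]
Summing over these $k$, we set
\[
U_\eps=U+\sum_kc_{k,\eps}(r)\,g_{k,\eps},\qquad
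c_{k,\eps}(r)=\int_r^\infty\tilde a_\eps U_k\,dr' .
\]
By \eqref{small}, $|c_{k,\eps}|\le C\delta_\eps$. So $U_\eps-U\to0$ in $H^1(\Gamma)$, uniformly in
$r$. These $U_k$ and $c_{k,\eps}$ are supported in a fixed compact subset of $[0,\ell)$, on which
$\alpha_\eps$ and $\beta_\eps$ stay bounded. Moreover,
\[
U_\eps'+\tilde a_\eps\omega\cdot\nG U_\eps=U'+\tilde a_\eps\sum_k
\Big(U_k\,(\omega\cdot\nG e_k-g_{k,\eps})+c_{k,\eps}\,\omega\cdot\nG g_{k,\eps}\Big).
\]
Since $\tilde a_\eps^2dr=d\alpha_\eps$, the last term tends to $0$ in $L^2(dr\,d\sigma)$.
Therefore
\[
\limsup_{\eps\to0}\int_\Gamma\theta_\eps G_\eps[U_\eps]\,d\sigma
\le\sum_k\Big(\int U_k'^2dr+\mu_k\int U_k^2d\alpha\Big),
\]
where the sum now runs over all $k$.

Let $f_\eps$ on $S_{\delta_\eps}$ be the function associated to $U_\eps$. Both $U_\eps(0)$ and
$u(\Phi(\cdot,\delta_\eps))$ tend to $\gamma u$ in $H^{1/2}(\Gamma)$. We extend their difference to
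$\Gamma\times(0,\delta_0)$ by a bounded extension operator whose values vanish for
$s>\delta_0/2$. Translating by $\delta_\eps$ in $s$ and transporting by $\Phi$, we obtain
$z_\eps$ with $\|z_\eps\|_{H^1(\Omega_{\delta_\eps})}\to0$. Put $f_\eps=u+z_\eps$ on
$\Omega_{\delta_\eps}$. The traces match, so $f_\eps\in V_\eps$. By \eqref{cov1} and
\eqref{cov2}, $\|f_\eps-J_\eps\vfi\|_\eps\to0$ and $\limsup Q_\eps(f_\eps)\le Q(\vfi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

(a) Lemmas \ref{liminf} and \ref{limsup} allow us to apply Lemma \ref{lemKS}. A datum
$u_0\in C_c(\Omega)$ converges strongly to $(u_0,0)\in H_0$. Hence $\hat u^\eps(\lambda)$ converges
to the first component of the minimizer of $Q+\lambda\|\cdot\|_0^2-2\int u_0u$ over $\cV$. For
fixed $u$, the minimization decouples in $k$, and Lemma \ref{dense} gives \eqref{P}.

(b) The bulk limit determines $P^\lambda(e_k)=\psi(\lambda,\mu_k)$ for all $\lambda$ and $k$. For
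$\mu_k=0$ this equals $\Psi[\lambda\beta]$, which determines $\beta$ by Krein's theorem. For
$\mu_k>0$, the test functions in \eqref{Psi} have compact support in $[0,\ell)\subset[0,L)$.
Therefore $\inf_{\lambda>0}\psi(\lambda,\mu_k)=\Psi[\mu_k\alpha]$, and these numbers determine
$\alpha$ by Lemma \ref{spec}. If the solutions converge in the bulk, then by (a) all convergent
subsequences of $(\alpha_\eps,\beta_\eps)$ have the same limit. So the whole sequence converges.

(c) Approximate $\alpha$ and $\beta$ a.e.\ by the distribution functions of measures with finitely
many atoms, supported in $[0,n)$. Replace each atom of mass $c$ at $r$ by the density
$(c/h)\chi_{[r,r+h]}$, and add the density $h$ on $(0,n)$. This produces positive step functions
$p^2$ and $q$ on $(0,n)$, and $\int_0^np=O(\sqrt h)$ for fixed $n$. If $h=h_n$ is small enough,
then the primitives of $p^2$ and $q$ converge a.e.\ to $\alpha$ and $\beta$, while
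$\delta:=\int_0^np\to0$. Put $s(r)=\int_r^np$, and define
\[
a(s(r))=p(r),\qquad b(s(r))=q(r)/p(r),\qquad a=b=1\ \text{ on }[\delta,\infty).
\]
These coefficients satisfy (H), and their measures are $p^2dr$ and $q\,dr$. \qed

\medskip
For the coefficients of this section, the criterion of Theorem \ref{thmA} becomes explicit.

\begin{corollary}\label{explicit}
Suppose that $\int_0^{\delta_\eps}b_\eps\,ds\to\kappa\in[0,\infty)$. Then \eqref{mass} holds, and
the statements of Theorem \ref{thmA} are true if and only if
\[
\alpha_\eps(r)\to0\quad\text{and}\quad\beta_\eps(r)\to\kappa\qquad\text{for every }r>0 .
\]
\end{corollary}

\begin{proof}
Lemma \ref{collar} gives \eqref{mass}. For the layer $(0,\kappa)$, the optimal $U$ is constant in
$r$, so $H_0$ and $Q_0$ are those of Section \ref{secA}. Necessity therefore follows from
Theorem \ref{thmB}(b). Conversely, let $(\alpha_\eps,\beta_\eps)\to(0,\kappa)$. By \eqref{cov1}
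and \eqref{mass}, every $\vfi\in C^\infty(\overline\Omega)$ converges strongly to
$(\vfi,\gamma\vfi)$ in the sense of the present section. So Theorem \ref{thmB}(a) yields
Lemma \ref{lemKS}(b) in the setting of Section \ref{secA}.
\end{proof}

\section{Bounded conductivities}

We return to coefficients with arbitrary dependence on $x$.

\begin{theorem}\label{thmC}
\begin{itemize}
\item[(a)] Assume {\rm(H)}, \eqref{mass} and $a_\eps\le CI$. Along a subsequence the solutions
converge in the bulk, and
\[
P^\lambda(g)=\int_\Gamma\psi(y,\lambda)\,g^2\,d\sigma .
\]
Here $\psi$ is measurable in $y$, it is a complete Bernstein function of $\lambda$, and
$\psi(y,\lambda)\le\kappa(y)\lambda$.
\item[(b)] Let $b_\eps$ be given by \eqref{model} with $\kappa\in(0,\infty)$. Then every such
$\psi$ is obtained from some scalar conductivities $a_\eps\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step (a): compactness.} We use the standard properties of $\Gamma$-convergence
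\cite[Chapters 7, 8, 11]{DM}. The forms $q_\eps^\lambda=Q_\eps+\lambda\|\cdot\|_\eps^2$, extended
by $\infty$, are equicoercive on $L^2_{loc}(\Omega)$. Along a subsequence they $\Gamma$-converge
to quadratic forms $q^\lambda$ for rational $\lambda>0$. They then do so for all $\lambda>0$,
because $q_\eps^\lambda\le q_\eps^{\lambda'}\le(\lambda'/\lambda)q_\eps^\lambda$ for
$\lambda<\lambda'$. The convergence of minimizers gives convergence in the bulk.

By \eqref{bulk}, $q^\lambda=\infty$ outside $H^1(\Omega)$. Using also constant sequences for smooth
$v$, and then density, we get
\[
0\le q^\lambda(v)-\int_\Omega(|\nabla v|^2+\lambda v^2)\le\lambda\int_\Gamma\kappa(\gamma v)^2
\qquad\text{for }v\in H^1(\Omega).
\]
So the middle term equals $(T_\lambda\gamma v,\gamma v)$ for a bounded self-adjoint operator
$T_\lambda$ on $L^2(\Gamma)$, with $0\le T_\lambda\le\lambda\kappa$.

{\it Step (b): locality.} We complexify all forms. Let $v\in H^1(\Omega)$ be bounded. By
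truncation, it has a uniformly bounded recovery sequence $v_\eps$, so $v_\eps\to v$ in
$L^2(\Omega)$. Since $a_\eps\le CI$, we also have $a_\eps\nabla v_\eps\wto\nabla v$ in
$L^2(\Omega)$. For smooth real $\zeta$,
\[
q_\eps^\lambda(e^{i\zeta}v_\eps)-q_\eps^\lambda(v_\eps)
=\int_\Omega|v_\eps|^2a_\eps\nabla\zeta\cdot\nabla\zeta
+2\operatorname{Im}\int_\Omega\bar v_\eps\,a_\eps\nabla v_\eps\cdot\nabla\zeta ,
\]
and this tends to $\int_\Omega(|\nabla(e^{i\zeta}v)|^2-|\nabla v|^2)$. Hence
$e^{-i\zeta}T_\lambda e^{i\zeta}\le T_\lambda$. The same holds for $-\zeta$, so there is equality.
Replacing $\zeta$ by $t\zeta$ and differentiating at $t=0$, we find
$T_\lambda\zeta=\zeta\,T_\lambda1$. Thus $T_\lambda$ is the multiplication by a function
$\psi(\cdot,\lambda)$, and $0\le\psi(\cdot,\lambda)\le\lambda\kappa$.

Suppose that two such families have the same coefficients in a relatively open set
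$O\subset\overline\Omega$. Then their functions $\psi$ agree on $O\cap\Gamma$. Indeed, let $v$ be
smooth with compact support in $O$, and let $\eta$ be a cut-off in $O$, equal to $1$ on that
support. Since $v_\eps\nabla\eta\to0$ in $L^2(\Omega)$, the sequence $\eta v_\eps$ is again a
recovery sequence. So $q^\lambda(v)$ is the same for both families.

{\it Step (c): dependence on $\lambda$.} For $v\in H^1(\Omega)$,
\[
q^\lambda(v)=\lim_{n\to\infty}\lim_{\eps\to0}\ \min_f
\Big\{q_\eps^\lambda(f)+n\int_{\Omega_{1/n}}(f-v)^2\Big\}.
\]
Each minimum is non-negative and has the form $c-((\lambda+B)^{-1}g,g)_\eps$, with $B\ge0$
self-adjoint. So it is a complete Bernstein function of $\lambda$. The same is then true of
$q^\lambda(v)$, and of
\[
q^\lambda(v)-q^{0+}(v)=\lambda\int_\Omega v^2+\int_\Gamma\psi(\cdot,\lambda)(\gamma v)^2 .
\]
Let $v\to0$ in $L^2(\Omega)$ and $\gamma v\to\chi_E$ in $L^2(\Gamma)$. We see that
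$\int_E\psi(\cdot,\lambda)\,d\sigma$ is a complete Bernstein function for every Borel set $E$. For
a.e.\ $y$, the averages over balls shrinking to $y$ converge for all rational $\lambda$, and by
concavity for all $\lambda$. Their limit is the required version of $\psi(y,\cdot)$. This proves
(a).

{\it Step (d): proof of (b).} For $R\in(0,\infty)$, put $a_\eps=\eps/R$ where $\eps<d<2\eps$, and
$a_\eps=1$ elsewhere. The limit layer is $(0,\kappa\chi_{[R,\infty)})$. By Theorem \ref{thmB},
the limit corresponds to
\[
\psi_R(\lambda)=\min_c\Big\{\frac{(1-c)^2}R+\kappa\lambda c^2\Big\}
=\frac{\kappa\lambda}{1+\kappa R\lambda}.
\]
Now let $R=R(y)$ be constant on each of finitely many disjoint open sets covering $\Gamma$ up to a
null set, and use $\eps/R(y)$ at the point $\Phi(y,s)$. By Step (b), the limit is
$\psi_{R(y)}(\lambda)$.

By \eqref{cbf}, a complete Bernstein function bounded by $\kappa\lambda$ is a pointwise limit of
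finite convex combinations of the $\psi_R$. Given $\psi$, divide $\Gamma$ into small cells.
Approximate the average of $\psi$ over each cell by such a combination, and subdivide the cell in
the corresponding proportions. We obtain step functions $R_n$ with
$\psi_{R_n(\cdot)}(\lambda)\wto\psi(\cdot,\lambda)$ weakly$^*$ in $L^\infty(\Gamma)$, for every
$\lambda$. By compactness of the trace, the solutions of the corresponding Robin problems
converge.

It suffices to check bulk convergence for countably many $u_0$ and $\lambda$. Hence a diagonal
choice $n=n(\eps)\to\infty$, slow enough that also $a_\eps\le1$, proves (b).
\end{proof}

\section{The concentrating capacity, $\kappa\in[0,\infty]$}

Let $b_\eps$ be given by \eqref{model}. For $\kappa\in(0,\infty)$ we first compare our notions of
convergence with those of \cite{GLR}. Put $m_\eps f=\frac1\eps\int_0^\eps f(\Phi(\cdot,s))\,ds$.
On the cylinder this is the average used there. Lemma \ref{collar} gives
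\[
\|f\|_{L^2(\Omega)}+\|m_\eps f\|_{L^2(\Gamma)}\le C\|f\|_\eps .
\]
It also shows that
$(f_\eps,\vfi)_\eps-\int_\Omega f_\eps\vfi-\kappa\int_\Gamma\vfi\,m_\eps f_\eps\to0$ for smooth
$\vfi$ and bounded $\|f_\eps\|_\eps$.

Hence, for bounded sequences, $f_\eps\wto(u,w)$ means that $(f_\eps,m_\eps f_\eps)\wto(u,w)$ in
$L^2(\Omega)\times L^2(\Gamma)$. Likewise, $f_\eps\to(u,w)$ implies strong convergence of this
pair. The well prepared data of \cite{GLR} converge weakly in our sense, so
Theorem \ref{thmA}(ii) contains the conclusion of \cite[Theorem 3.1]{GLR}.

\begin{corollary}\label{final}
Let $b_\eps$ be given by \eqref{model}, and let $a_\eps=a_\eps(d)\le C$ satisfy {\rm(H)}.
\begin{itemize}
\item[(a)] If $\kappa\in(0,\infty)$, the solutions converge to those of \eqref{dbc} if and only if
\eqref{new} holds.
\item[(b)] If $\kappa=0$, the bulk limit always satisfies the Neumann condition.
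\item[(c)] If $\kappa=\infty$, the solutions converge in the bulk to those of the Dirichlet
problem if and only if $\phi(\eps)\,|\{s<\eps:r_\eps(s)\le r\}|\to\infty$ for every $r>0$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\alpha_\eps\le C\delta_\eps$ and
$\beta_\eps(r)=\phi(\eps)|\{s<\eps:r_\eps(s)\le r\}|+O(\delta_\eps)$. Condition \eqref{new} says
that $\eps^{-1}|\{s<\eps:r_\eps(s)>r\}|\to0$ for all $r>0$. So (a) and (b) follow from
Corollary \ref{explicit}. The Dirichlet condition corresponds to the layer with $L=0$, so (c)
follows from Theorem \ref{thmB}.
\end{proof}

Condition \eqref{old} implies \eqref{new}, since $\min\{1,x\}\le\sqrt x$ and
$\int_\eps^{\delta_\eps}dt/a_\eps\le\delta_\eps/c$. The converse is false, as the first of our
closing examples shows.

{\it Power weights.} Let $\kappa\in(0,\infty)$ and $a_\eps=\min\{1,d^p/\eps^q\}$, with $p>1$ and
$q>0$. Condition \eqref{old} requires $p<3$, cf.\ \cite[Remark 2.2]{GLR}. For fixed $s\in(0,1)$
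and $\delta_\eps=\max\{\eps,\eps^{q/p}\}$, we have
\[
r_\eps(\eps s)=\frac{\eps^{q+1-p}s^{1-p}}{p-1}+o(1).
\]
Thus, for every $p>1$, the limit is \eqref{dbc} exactly when $q>p-1$. For $q<p-1$ it is the
Neumann problem. For $q=p-1$ it is the condition with memory given by $\alpha=0$ and
\[
\beta(r)=\kappa\Big(1-\big((p-1)r\big)^{-1/(p-1)}\Big)_+ .
\]

{\it Large conductivity.} Let $\kappa\in(0,\infty)$, and let $a_\eps=c/\eps$ in $S_\eps$ and
$a_\eps=1$ elsewhere. The limit layer is $(c,\kappa)$, so $\psi=\kappa\lambda+c\mu$, and the
boundary condition is $\kappa u_t-c\Delta_\Gamma u+\partial_\nu u=0$. Since \eqref{old} holds here,
it has to be accompanied by some upper bound on $a_\eps$. Such a bound is used tacitly in the
proof of \cite[Theorem 3.1]{GLR}, and its exact form is the condition $\alpha_\eps(r)\to0$ of
Corollary \ref{explicit}.

{\it A fractional derivative.} Let $a_\eps=\eps^2$ and $b_\eps=\eps^{-2}$ in $S_\eps$, and let both
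equal $1$ elsewhere. Here $\kappa=\infty$, but $\alpha=0$ and $\beta(r)=r$. Hence
$\psi=\sqrt\lambda$, and the limit obeys $\partial_t^{1/2}u+\partial_\nu u=0$ instead of the
Dirichlet condition.

\end{document}
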